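\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Inrad}{Inrad}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharp lower bounds for the inner radius of Steklov nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a compact smooth manifold with boundary of dimension $d\geq 3$, each nodal domain of a Steklov eigenfunction with large eigenvalue $\sigma$ contains a half-ball, centered on the boundary, of radius $c\sigma^{-1}(\log\log\sigma)^{-1}$ if $d=3$ and $c\sigma^{-1}(\log\sigma)^{3-d}$ if $d\geq4$. For balls with an arbitrary center, the logarithmic factor can be replaced by its square root. In every dimension $d\geq3$ we construct a smooth metric for which both bounds are attained, up to constants, along a sequence of eigenfunctions. For Lipschitz domains in $\R^3$ we obtain half-balls of radius $c(\sigma\log\sigma)^{-1}$.
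\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension $d$ with non-empty boundary. A Steklov eigenfunction with eigenvalue $\sigma>0$ is a real function $u\not\equiv0$ such that
\[
\Delta u=0\ \text{ in } M,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial M,
\]
where $\Delta=\Div\nabla$ and $\nu$ is the outer unit normal. Its nodal domains are the components of $\{x\in M: u(x)\neq0\}$. By the maximum principle, every nodal domain $\Omega$ meets $\partial M$, and $|u|$ attains its maximum over $\Omega$ only on $\partial M$. There are two natural ways to measure the thickness of $\Omega$. Writing $B(x,r)=\{y\in M:\dist(x,y)<r\}$, we set
\begin{align*}
\Inrad_\partial(\Omega)&=\sup\{r: B(x,r)\subset\Omega\text{ for some }x\in\partial M\},\\
\Inrad(\Omega)&=\sup\{r: B(x,r)\subset\Omega\setminus\partial M\text{ for some }x\in M\}.
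\end{align*}

Girouard and Polterovich \cite{GP} asked whether Steklov nodal sets are dense at the scale $\sigma^{-1}$. Bruno and Galkowski \cite{BG} showed that this can fail in the interior. Decio \cite{Decio} proved that it holds near the boundary of any bounded Lipschitz domain, so that $\Inrad_\partial(\Omega)\leq C\sigma^{-1}$, and he proposed $\Inrad_\partial$ as the right notion of inner radius for this problem. He also proved the converse bound $\Inrad_\partial(\Omega)\geq c\sigma^{-1}$ for Lipschitz domains in the plane. This left open the lower bound for $d\geq3$. As far as we know, there was neither a bound of comparable strength nor a counterexample.

For Laplace eigenfunctions with eigenvalue $\lambda$ on closed manifolds, Mangoubi \cite{Man1,Man2} proved the lower bound $c\lambda^{-1/2}$ on surfaces, and bounds with a polynomial loss for $d\geq3$. Charron and Mangoubi \cite{CM} reduced the loss to a power of $\log\lambda$. Charron \cite{Charron} then obtained the bound $c\lambda^{-1/2}\kappa(\log\lambda)^{1/2}$, where
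\[
\kappa(N)=\frac1{\log N}\quad\text{if } d=3,\qquad\qquad \kappa(N)=N^{3-d}\quad\text{if } d\geq4 .
\]
Up to constants, $\kappa(N)$ is the capacity of a tube of length $1$ and radius $1/N$.

Our first result shows that the same quantity governs the Steklov problem, with a different power for each of the two radii.

\begin{theorem}\label{thm:lower}
Let $(M,g)$ be as above, with $d\geq3$. There are positive constants $c(g)$ and $\sigma_0(g)$ such that every nodal domain $\Omega$ of a Steklov eigenfunction $u$ with eigenvalue $\sigma\geq\sigma_0$ satisfies
\begin{align}
\Inrad_\partial(\Omega)&\geq c\,\sigma^{-1}\kappa(\log\sigma),\label{eq:main1}\\
\Inrad(\Omega)&\geq c\,\sigma^{-1}\kappa(\log\sigma)^{1/2}.\label{eq:main2}
\end{align}
In \eqref{eq:main1}, any maximum point of $|u|$ in $\Omega$ can serve as the center.
\end{theorem}

One might expect better bounds. In the unit ball of $\R^3$, for example, nodal domains are cones over nodal domains of spherical harmonics, so both radii are at least $c\sigma^{-1}$ by \cite{Man1}. In general, however, neither estimate can be improved.

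\begin{theorem}\label{thm:sharp}
For every $d\geq3$ there are a constant $C(d)$, a smooth metric on $\T^{d-1}\times[0,3]$, and Steklov eigenfunctions of this metric with eigenvalues $\sigma_l\to\infty$ and nodal domains $\Omega_l$ such that
\[
\Inrad_\partial(\Omega_l)\leq C\sigma_l^{-1}\kappa(\log\sigma_l),\qquad
\Inrad(\Omega_l)\leq C\sigma_l^{-1}\kappa(\log\sigma_l)^{1/2}.
\]
\end{theorem}

Together, these theorems determine the optimal lower bounds in the class of smooth manifolds. Our example has two boundary components. We do not know whether better bounds hold for Euclidean domains or for connected boundaries.

In dimension three we can also treat the Lipschitz domains considered in \cite{Decio}, with a larger loss which we do not claim to be optimal.

\begin{theorem}\label{thm:lip}
Let $M$ be the closure of a bounded Lipschitz domain in $\R^3$. There are positive constants $c(M)$ and $\sigma_0(M)$ such that $\Inrad_\partial(\Omega)\geq c(\sigma\log\sigma)^{-1}$ for every nodal domain $\Omega$ of a Steklov eigenfunction with eigenvalue $\sigma\geq\sigma_0$.
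\end{theorem}

\subsection{Earlier ideas used in the proofs}
The lower bounds rest on the main idea of \cite{Charron}. One places a small ball at the maximum point on each of many concentric spheres. Either the complement of the nodal domain fills half of many of these balls, and then it has the capacity of a tube, or the Remez inequality of Logunov and Malinnikova \cite{LM} forces doubly exponential growth. The iteration comes from \cite{CM} and resembles an argument of Domar \cite{Domar}. Capacity bounds at nodal maxima of Laplace eigenfunctions are due to Georgiev and Mukherjee \cite{GM}. Turning the Steklov condition into a Neumann condition by a weight is a device of Bellov\'a and Lin \cite{BL}. Here the maximum points of the unweighted and weighted eigenfunction obey different capacity bounds, which accounts for the two powers in Theorem \ref{thm:lower}.

For Theorem \ref{thm:sharp} we build a tree of tubes for which the two alternatives above are in balance. We use Runge's pole shifting and a duality argument for quantitative approximation (see \cite{Rob,RS}). We also absorb small errors into the coefficients, as in the counterexamples to unique continuation which go back to Pli\'s \cite{Plis}. Functions of doubly exponential growth were transplanted to eigenfunctions, for a different purpose, by Nazarov, Polterovich and Sodin \cite{NPS}.

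\section{Notation and tools}

\subsection{Notation}
\begin{itemize}
\item The dimension is always $d\geq3$. We call the settings of Theorems \ref{thm:lower} and \ref{thm:lip} the \emph{smooth case} and the \emph{Lipschitz case}.
\item The letters $c$ and $C$ denote positive constants whose values may vary. They never depend on $\sigma$, $u$ or $\Omega$, and $\sigma$ is always assumed to be large.
\item $B_r(x)$ is an open Euclidean ball and $B_r=B_r(0)$. If $b$ is a ball, $2b$ is its concentric double. The Lebesgue measure of $E$ is $|E|$.
\item $A$ denotes a symmetric, measurable, uniformly elliptic matrix field. Equations are understood weakly.
\end{itemize}

\subsection{Capacity}
We write $\capa(K)$ for the Newtonian capacity of a compact set $K\subset\R^d$. Every probability measure $\pi$ on $K$ satisfies
\begin{equation}\label{eq:energy}
\capa(K)\iint|x-y|^{2-d}\,d\pi(x)\,d\pi(y)\geq c(d).
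\end{equation}

\begin{theorem}[Green functions and capacitary potentials, \cite{LSW,GW}]\label{thm:green}
The Dirichlet Green function $G$ of $-\Div(A\nabla\,\cdot)$ in $B_{2r}$ satisfies $G(x,y)\leq C|x-y|^{2-d}$, and $G(0,y)\geq c|y|^{2-d}$ for $|y|\leq r$. Every compact set $K\subset\overline{B_r}$ carries a measure $\pi_K$ of mass at least $c\capa(K)$ with the following property: off $K$, the potential $G\pi_K$ lies below every continuous nonnegative supersolution which is at least $1$ on $K$. The constants depend only on $d$ and the ellipticity.
\end{theorem}

In particular, if a measure on $B_{2r}$ is bounded by the surface measure of a hyperplane, then its Green potential is at most $Cr$. If it is bounded by Lebesgue measure, then its Green potential is at most $Cr^2$. In both cases the potential is continuous and lies in $H^1_0(B_{2r})$.

\subsection{Elliptic estimates}

\begin{theorem}[Propagation of smallness, \cite{LM}]\label{thm:remez}
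Let $b$ be a ball of radius at most $1$, let $A$ be Lipschitz, and let $\Div(A\nabla h)=0$ in $2b$. If $E\subset b$ is measurable and $|E|\geq\gamma|b|>0$, then
\[
\sup_b|h|\leq C\Big(\sup_E|h|\Big)^{\alpha}\Big(\sup_{2b}|h|\Big)^{1-\alpha}.
\]
Here $C$ and $\alpha\in(0,1)$ depend only on $d$, $\gamma$, the ellipticity and the Lipschitz constant.
\end{theorem}

This includes the usual three-ball inequality. We also use the interior H\"older estimate and the weak Harnack inequality, which need no regularity of $A$ \cite[Theorems 8.22 and 8.18]{GT}.

\begin{corollary}\label{cor:step}
There are constants $\alpha>0$ and $L_0\geq e$ with the following property. Let $\Div(A\nabla h)=0$ in $2b$, where $b$ has radius at most $1$. Suppose that $|h|\leq1$ on at least half of $b$ and that $\sup_b|h|\geq L_0$. Then
\begin{equation}\label{eq:steprough}
\sup_{2b}|h|-1\geq(1+\alpha)\Big(\sup_b|h|-1\Big).
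\end{equation}
If $A$ is Lipschitz, and $\alpha$ and $L_0$ are allowed to depend on the Lipschitz constant, then also
\begin{equation}\label{eq:stepsmooth}
\sup_{2b}|h|\geq\Big(\sup_b|h|\Big)^{1+\alpha}.
\end{equation}
\end{corollary}

\begin{proof}
The subsolution $f=(|h|-1)_+$ vanishes on half of $b$. The weak Harnack inequality for $\sup_{2b}f-f$ gives \eqref{eq:steprough}. Theorem \ref{thm:remez} gives $\sup_{2b}|h|\geq(C^{-1}\sup_b|h|)^{1/(1-\alpha)}$. Since $1/(1-\alpha)>1+\alpha$, this implies \eqref{eq:stepsmooth} for large $L_0$, as in \cite[Lemma 3.2]{CM}.
\end{proof}

Finally, the space of spherical harmonics of degree $l$ has dimension at most $2^{l+d}$. Hence the component $f_l$ of degree $l$ of a continuous function $f$ on a sphere satisfies
\begin{equation}\label{eq:sph}
\max|f_l|\leq 2^{l+d}\max|f|.
\end{equation}

\subsection{Steklov eigenfunctions at the scale $\sigma^{-1}$}
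Extend $u$ evenly to the double of $M$ along $\partial M$. In the smooth case, fix a finite atlas of interior charts and boundary normal charts, and extend the latter by reflection. The reflected metric is Lipschitz in these charts. In the Lipschitz case we only need charts at boundary points. There we flatten the boundary by bi-Lipschitz maps and then reflect. In this case $u$ is continuous on $M$ by \cite{Nittka}.

By the \emph{chart at $x$} we mean one of these charts, chosen to contain a ball of fixed size around $x$, translated so that $x$ is the origin, and dilated by the factor $\sigma/\varepsilon_0$. The small constant $\varepsilon_0$ is fixed in Lemma \ref{lem:p}. In this chart the weak form of the Steklov problem becomes
\begin{equation}\label{eq:chart}
-\Div(A\nabla u)=u\mu\quad\text{in }B_4,
\end{equation}
where $\mu\geq0$ is at most $C\varepsilon_0$ times the surface measure of a hyperplane. This constant $C$ and the ellipticity of $A$ do not depend on $\varepsilon_0$, $x$ or $\sigma$. In the smooth case $A$ is uniformly Lipschitz.

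In the smooth case we also use the weight $\psi=\chi_0(\sigma\dist(\cdot,\partial M))$. Here $\chi_0:[0,\infty)\to[\frac12,1]$ is smooth, $\chi_0(s)=1-s$ near $0$, and $\chi_0(s)=\frac12$ for $s\geq1$. Then $\partial_\nu\psi=\sigma\psi$ on $\partial M$ and $|\Delta\psi|\leq C\sigma^2$ in $M$.

If $f$ and $p$ are bounded $H^1$ functions with $\inf p>0$, then every test function $\varphi$ satisfies
\begin{equation}\label{eq:quot}
\int p^2A\nabla(f/p)\cdot\nabla\varphi=\int A\nabla f\cdot\nabla(p\varphi)-\int A\nabla p\cdot\nabla(f\varphi).
\end{equation}
Let $f$ be a bounded solution of \eqref{eq:chart} and take $p=\psi$. The terms containing $\mu$ cancel, and we obtain
\begin{equation}\label{eq:weighted}
-\Div\big(\psi^2A\nabla(f/\psi)\big)=V\,f/\psi\quad\text{in }B_4,\qquad |V|\leq C.
\end{equation}

\begin{lemma}\label{lem:p}
If $\varepsilon_0$ is small enough, then in each chart there is a continuous function $p$ with $1\leq p\leq2$ such that $\Div(p^2A\nabla(u/p))=0$ in $B_4$. In the smooth case $p$ is $C$-Lipschitz in $B_3$.
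\end{lemma}

\begin{proof}
Let $G$ be the Green function of $B_4$. For small $\varepsilon_0$, the positive operator $Tf=G(f\mu)$ has norm at most $\frac12$ on bounded continuous functions. Then $p=\sum_{k\geq0}T^k1$ solves \eqref{eq:chart} and $1\leq p\leq2$. The equation for $u/p$ follows from \eqref{eq:quot}. In the smooth case $p/\psi$ solves \eqref{eq:weighted}, whose leading coefficients are uniformly Lipschitz. Its gradient is therefore bounded in $B_3$ \cite[Theorem 8.32]{GT}, and so is the gradient of $p$.
\end{proof}

The next lemma plays the role of the Donnelly--Fefferman estimate. A crude power of $\sigma$ is enough for us.

\begin{lemma}\label{lem:global}
There is a constant $C_*$ such that $\sup_{B(x,\sigma^{-2})}|u|\geq\exp(-\sigma^{C_*})\max_M|u|$ for all $x\in M$.
\end{lemma}

\begin{proof}
Normalize so that $\max_M|u|=|u(y)|=1$, where $y\in\partial M$. The H\"older estimate for $u/p$ in the chart at $y$ gives $|u|\geq\frac14$ on $B(y,\sigma^{-2})$. Since $M$ is connected and has Lipschitz boundary, there is a chain of balls $\beta_0,\dots,\beta_k$ with $k\leq C\log\sigma$ such that $\beta_0\subset B(x,\sigma^{-2})$, $\beta_k\subset B(y,\sigma^{-2})$, $\beta_{i+1}\subset2\beta_i$, and each $4\beta_i$ is a small ball in the interior of $M$. The three-ball inequality gives $\sup_{\beta_{i+1}}|u|\leq C(\sup_{\beta_i}|u|)^\alpha$. Thus
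\[
\tfrac14\leq C^{1/(1-\alpha)}\Big(\sup_{\beta_0}|u|\Big)^{\alpha^k},
\]
and the lemma follows because $\alpha^{-k}\leq\sigma^C$.
\end{proof}

\section{Estimating capacity from below and from above}

The first lemma is a form of \cite[Lemma 3.1]{Charron}, which is proved there by rearrangements. We give a short proof based on \eqref{eq:energy}.

\begin{lemma}\label{lem:chain}
Let $N\geq2$, and let the balls $b_i=B_\rho(z_i)$, $1\leq i\leq N$, satisfy $|z_i-z_j|\geq4\rho|i-j|$. If $K$ is compact and $|K\cap b_i|\geq\frac12|b_i|$ for all $i$, then $\capa(K)\geq c(d)\,\kappa(N)(N\rho)^{d-2}$.
\end{lemma}

\begin{proof}
Let $\pi_i$ be normalized Lebesgue measure on $K\cap b_i$. The mutual energy of $\pi_i$ and $\pi_j$ is at most $C\rho^{2-d}(1+|i-j|)^{2-d}$, including when $i=j$. So the energy of $N^{-1}\sum\pi_i$ is at most
\[
\frac{C\rho^{2-d}}{N}\sum_{l=1}^Nl^{2-d}\leq\frac{C(N\rho)^{2-d}}{\kappa(N)}.\qedhere
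\]
\end{proof}

From here to the end of Section \ref{sec:proof}, $\Omega$ is a nodal domain on which $u>0$, and $\widehat\Omega$ is its union with its mirror image. In the chart at a point $x\in\Omega$ we put
\[
K_\delta=\overline{B_\delta}\setminus\widehat\Omega,\qquad0<\delta\leq1.
\]

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item[(a)] If $x$ is a maximum point of $u$ in $\Omega$, then $\capa(K_\delta)\leq C\delta\cdot\delta^{d-2}$.
\item[(b)] In the smooth case, if $x$ is a maximum point of $u/\psi$ in $\Omega$, then $\capa(K_\delta)\leq C\delta^2\cdot\delta^{d-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w=u/u(x)$ on $\widehat\Omega$ and $w=0$ elsewhere. Then $w$ is continuous, $w\in H^1$, $0\leq w\leq1$ and $w(0)=1$. Test \eqref{eq:chart} against $\varphi\min(w/\epsilon,1)$ with $\varphi\geq0$, and let $\epsilon\to0$. This gives $-\Div(A\nabla w)\leq w\mu\leq\mu$.

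Let $G$ be the Green function of $B_{2\delta}$. The function $1-w+G\mu$ is a continuous nonnegative supersolution, and it is at least $1$ on $K_\delta$. Applying Theorem \ref{thm:green} at the origin, we find
\[
c\,\delta^{2-d}\capa(K_\delta)\leq G\pi_{K_\delta}(0)\leq G\mu(0)\leq C\delta.
\]

(b) Define $w$ in the same way from $u/\psi$. By \eqref{eq:weighted}, $-\Div(\psi^2A\nabla w)\leq C$. We repeat the argument with $\psi^2A$ in place of $A$ and $C$ times Lebesgue measure in place of $\mu$. The Green potential is now at most $C\delta^2$.
\end{proof}

\section{Bounding $u$ in small balls when $K_\delta$ has small capacity}

Let $x$ be one of the points in Lemma \ref{lem:small}. Since $\frac12\leq\psi\leq1$, in both cases $u(x)\geq\frac12\max_\Omega u$. In the chart at $x$ put
\[
h=\frac{u}{p\,\max_\Omega u}.
\]
Then $\Div(p^2A\nabla h)=0$, $|h|\leq1$ on $\widehat\Omega$, and $h(0)\geq\frac14$.

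\begin{lemma}\label{lem:bounded}
There are constants $C_1$ and $c_1$ with the following property. Let $N=\lceil C_1\log\sigma\rceil$ in the smooth case and $N=\lceil\sigma^{C_1}\rceil$ in the Lipschitz case. If $\sigma^{-1/2}\leq\delta\leq1$ and
\begin{equation}\label{eq:hyp}
\capa(K_\delta)\leq c_1\kappa(N)\delta^{d-2},
\end{equation}
then $|h|\leq L_0$ in $B_{\delta/2}$.
\end{lemma}

\begin{proof}
Write $m(s)=\sup_{B_s}|h|$ and suppose that $m(\delta/2)>L_0$. The ball $B_{\delta/2}$ of the chart covers $B(x,\sigma^{-2})$, so Lemma \ref{lem:global} gives
\begin{equation}\label{eq:doubling}
m(\delta)\leq2\exp(\sigma^{C_*})\,m(\delta/2).
\end{equation}

Let $\rho=\delta/(16N)$ and $s_i=\delta/2+4\rho i$ for $0\leq i\leq2N$. By the maximum principle there are points $z_i\in\partial B_{s_i}$ with $|h(z_i)|=m(s_i)$. For $0\leq i<2N$ put $b_i=B_\rho(z_i)$. Then $2b_i\subset B_{s_{i+1}}$ and $|z_i-z_j|\geq4\rho|i-j|$.

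If $K_\delta$ filled at least half of $N$ of these balls, Lemma \ref{lem:chain} would contradict \eqref{eq:hyp} for small $c_1$. So there are at least $N$ indices $i$ for which $|h|\leq1$ on half of $b_i$. For each of them $\sup_{b_i}|h|\geq m(s_i)\geq L_0$, and Corollary \ref{cor:step} applies. For the other indices we only use $m(s_{i+1})\geq m(s_i)$.

In the smooth case, \eqref{eq:stepsmooth} gives $m(s_{i+1})\geq m(s_i)^{1+\alpha}$ for $N$ indices. Since $L_0\geq e$, it follows that
\[
\log\frac{m(\delta)}{m(\delta/2)}\geq(1+\alpha)^N-1 .
\]
In the Lipschitz case, \eqref{eq:steprough} gives $m(\delta)\geq\frac12(1+\alpha)^Nm(\delta/2)$. In either case this contradicts \eqref{eq:doubling} if $C_1$ is large.
\end{proof}

\section{Balls around nodal maxima: completing the proofs of Theorems \ref{thm:lower} and \ref{thm:lip}}\label{sec:proof}

Let $N$ be as in Lemma \ref{lem:bounded}. Then $\kappa(N)$ is comparable to $\kappa(\log\sigma)$ in the smooth case. In the Lipschitz case, where $d=3$, it is comparable to $1/\log\sigma$.

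Let $x\in\partial M$ be a maximum point of $u$ in $\Omega$, and let $\delta=c\,\kappa(N)$ with $c$ small. Then $\delta\geq\sigma^{-1/2}$, and \eqref{eq:hyp} holds by Lemma \ref{lem:small}(a). Hence $|h|\leq L_0$ in $B_{\delta/2}$. Since $h(0)\geq\frac14$, the H\"older estimate shows that $h>0$ in $B_{c\delta}$. Returning to $M$, we obtain $B(x,c\delta/\sigma)\subset\Omega$. This proves \eqref{eq:main1} and Theorem \ref{thm:lip}.

In the smooth case, now let $x$ be a maximum point of $u/\psi$ in $\Omega$, and let $\delta=c\,\kappa(N)^{1/2}$. This time \eqref{eq:hyp} follows from Lemma \ref{lem:small}(b), and again $B(x,c\delta/\sigma)\subset\Omega$. This ball contains a ball of comparable radius which does not meet $\partial M$. This proves \eqref{eq:main2}. \qed

\section{A harmonic polynomial with a thin nodal domain}

In this section constants depend only on $d$. We write $x=(x',t)\in\R^{d-1}\times\R$ and regard $\{t\geq0\}$ as a manifold with boundary. For a relatively open subset $W$, we denote its relative boundary by $\partial_+W$, and we define its two radii as in the introduction. The Steklov condition with eigenvalue $1$ reads
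\begin{equation}\label{eq:robin}
\partial_tH+H=0\quad\text{on }\{t=0\}.
\end{equation}

\begin{lemma}\label{lem:model}
For every large integer $n$ there are a harmonic polynomial $H$ satisfying \eqref{eq:robin}, a relatively open set $W\subset B_C\cap\{t\geq0\}$ and a point $z\in W$ such that
\begin{enumerate}
\item[(i)] $\deg H\leq e^{Cn}$ and $\sup_{B_1}|H|\leq\exp(e^{Cn})$;
\item[(ii)] $H(z)\geq2$, and $H\leq-2$ on $\partial_+W$;
\item[(iii)] $\Inrad_\partial(W)\leq C\kappa(n)$ and $\Inrad(W)\leq C\kappa(n)^{1/2}$.
\end{enumerate}
\end{lemma}

The set $W$ will be a cylinder with a tree of thin tubes removed. Point charges in the tubes make the function negative on their surface. The next lemma moves these charges out of the cylinder along the tubes.

\begin{lemma}[Pole shifting]\label{lem:push}
There is an integer $\Lambda=\Lambda(d)$ with the following property. Let $n\geq1$ be an integer. Let $x_0,\dots,x_m\in\R^d$ and $\rho_0,\dots,\rho_m>0$ satisfy
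\[
\rho_0^{2-d}\leq e^n,\qquad|x_{i+1}-x_i|\leq\rho_i,\qquad\rho_{i+1}\geq\rho_i/2 .
\]
Then there is a harmonic function $f$ on $\R^d\setminus\{x_m\}$ such that $|f|\leq\exp(3\Lambda^mn)$ outside $B_{\rho_m}(x_m)$ and
\[
\big|f(x)-|x-x_0|^{2-d}\big|\leq2e^{-n}\quad\text{outside }\bigcup_{i<m}B_{8\rho_i}(x_{i+1}).
\]
\end{lemma}

\begin{proof}
Let $k_i=\Lambda^in$ and $f_0=|x-x_0|^{2-d}$. Suppose that $f_i$ is harmonic off $x_i$, tends to $0$ at infinity, and satisfies $|f_i|\leq e^{3k_i}$ outside $B_{\rho_i}(x_i)$. Outside $B_{2\rho_i}(x_{i+1})$ we can expand $f_i=\sum_{l\geq0}Y_l$, where $Y_l$ is harmonic and homogeneous of degree $2-d-l$ in $x-x_{i+1}$. By \eqref{eq:sph},
\[
|Y_l(x)|\leq2^{l+d}e^{3k_i}\Big(\frac{2\rho_i}{|x-x_{i+1}|}\Big)^{l+d-2}\qquad\text{for all }x\neq x_{i+1}.
\]
Put $f_{i+1}=\sum_{l\leq k_{i+1}}Y_l$. If $\Lambda$ is large, then
\begin{align*}
|f_{i+1}-f_i|&\leq2^{d-k_{i+1}}e^{3k_i}\leq e^{-k_i}&&\text{outside }B_{8\rho_i}(x_{i+1}),\\
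|f_{i+1}|&\leq8^{k_{i+1}+d+1}e^{3k_i}\leq e^{3k_{i+1}}&&\text{outside }B_{\rho_{i+1}}(x_{i+1}).
\end{align*}
So the construction can be continued, and $f=f_m$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:model}]
\emph{Step 1: a bounded nodal domain.}
Let $\omega(x')$ be the mean of $\cos(x'\cdot\theta)$ over $\theta\in S^{d-2}$. This radial Bessel function satisfies $\Delta\omega=-\omega$ and $|\omega|\leq\omega(0)=1$. It takes a negative value $-2\gamma$ on some sphere $|x'|=R$. Choose an integer $L\geq R$ with $e^{-L}+\gamma(1-L)<0$, and let
\[
Z=\{|x'|\leq R,\ 0\leq t\leq L\}.
\]
The function $e^{-t}\omega(x')+\gamma(1-t)$ is positive at the origin. It is negative on the top of $Z$, and also on the side of $Z$ because $1-t\leq e^{-t}$.

If $v$ is harmonic and odd in $t$, then $v-\partial_tv$ is harmonic and satisfies \eqref{eq:robin}. Taking for $v$ the Taylor polynomials of $-\omega(x')\sinh t$, we obtain polynomials of this kind which converge locally uniformly to $e^{-t}\omega$. The function $1-t$ also satisfies \eqref{eq:robin}. After multiplying by a constant, we get a harmonic polynomial $H_0$ satisfying \eqref{eq:robin} such that $H_0\leq-4$ on the side and top of $Z$, and $H_0\geq4$ on a closed ball $\beta$ in the interior of $Z$.

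\smallskip
\emph{Step 2: the tree.}
Let $\eta\in(0,1)$ be a small constant, fixed in Step 5. Let $J$ be the largest integer with $4^J\kappa(n)\leq\eta$. For large $n$ we have $1\leq J\leq C\log n$. Define
\[
\mathcal V_j=\begin{cases}
2^{-j}\Z^d\cap\big([-L,L]^{d-1}\times(0,L]\big),&0\leq j\leq J,\\[2pt]
2^{-j}\Z^d\cap\big([-L,L]^{d-1}\times\{2^{-j}\}\big),&J<j\leq2J.
\end{cases}
\]
For $j\geq1$, the parent of $y\in\mathcal V_j$ is the point of $\mathcal V_{j-1}$ obtained by rounding each coordinate up to a multiple of $2^{1-j}$. The parent of $y\in\mathcal V_0$ is the root $o=(0,20L)$. The segment from $y\in\mathcal V_j$ to its parent is an \emph{edge of level $j$}. It may be degenerate. It has length at most $C_02^{-j}$ and lies in $\{t\geq2^{-j}\}$. Put
\[
e_j=\min(|j-J|,\,2J-j),\qquad n_j=\Big\lceil\frac{n}{(1+e_j)^2}\Big\rceil,\qquad r_j=\frac{C_02^{-j}}{n_j}.
\]
For large $n$ these numbers satisfy
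\begin{equation}\label{eq:nj}
n_j\geq\sqrt n,\quad\sum_jn_j\leq Cn,\quad r_{j-1}\geq\frac{r_j}2,\quad r_j\geq n^{-C},\quad\kappa(n_j)\leq2(1+e_j)^{2d}\kappa(n).
\end{equation}
Divide each edge of level $j$ into $n_j$ equal parts. We call the $n_j+1$ division points \emph{nodes of level $j$}, and we count them with multiplicity. Let $K$ be the union, over all $j$, of the closed balls of radius $8r_j$ around the nodes of level $j$. For large $n$ we have $K\subset\{t>0\}$. Set
\[
W=\{|x'|<R,\ 0\leq t<L\}\setminus K.
\]
Since $W$ misses $\mathcal V_J$ and $\mathcal V_{2J}$, we have $\Inrad(W)\leq\sqrt d\,2^{-J}$ and $\Inrad_\partial(W)\leq\sqrt d\,4^{-J}$. As $4^{-J}<4\kappa(n)/\eta$, this gives (iii).

\smallskip
\emph{Step 3: the charges.}
Give each node of level $j$ the charge $q_j=C_2\,2^{-j(d-2)}\kappa(n_j)/n_j$. Let $U(x)$ be the sum of $q_j|x-y|^{2-d}$ over all levels $j$ and all nodes $y$ of level $j$. If $x$ is within $8r_j$ of a node of level $j$, then the nodes on the same edge already give
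\[
U(x)\geq q_jr_j^{2-d}\sum_{0\leq l\leq n_j/2}(8+l)^{2-d}\geq c\,C_2 .
\]
Fix $C_2$ so that $U\geq\max_ZH_0+4$ on $K$.

There are at most $C2^{jd}$ edges of level $j\leq J$, and at most $C2^{j(d-1)}$ edges of level $j>J$. By \eqref{eq:nj}, the total charge $q$ satisfies
\begin{equation}\label{eq:charge}
q\leq C\sum_{j\leq J}4^j\kappa(n_j)+C\sum_{J<j\leq2J}2^j\kappa(n_j)\leq C4^J\kappa(n)\leq C\eta,
\end{equation}
with $C$ independent of $\eta$. In particular, we may assume that $q\leq1$.

\smallskip
\emph{Step 4: removing the poles.}
Starting from any node, follow consecutive nodes up to the root. This takes at most $Cn$ steps. Assign the radius $r_j$ to each step along an edge of level $j$, and the radius $r_0\leq1$ to the root. By \eqref{eq:nj}, Lemma \ref{lem:push} applies, and its exceptional balls lie in the interior $K^\circ$ of $K$.

We sum the resulting functions, weighted by the charges. The sum is harmonic off $o$, is bounded by $\exp(e^{Cn})$ on $B_{19L}$, and differs from $U$ by at most $2e^{-n}$ outside $K^\circ$. By \eqref{eq:sph}, the term of degree $l$ in its Taylor series is at most $2^{d-l}\exp(e^{Cn})$ on $B_{4L}$. Truncating the series, we obtain a harmonic polynomial $F$ with
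\begin{equation}\label{eq:F}
\deg F\leq e^{Cn},\qquad\sup_{B_{4L}}|F|\leq\exp(e^{Cn}),\qquad|F-U|\leq3e^{-n}\ \text{ on }B_{4L}\setminus K^\circ.
\end{equation}

\smallskip
\emph{Step 5: the boundary condition.}
Define
\[
\cR F(x',t)=F(x',t)+F(x',-t)+2\int_0^{2L}e^sF(x',-t-s)\,ds-e^{2L}\int_{-t}^tF(x',s-2L)\,ds .
\]
Each term is a harmonic polynomial. For the last one, this follows by differentiating and using $\Delta_{x'}F=-\partial_t^2F$. Now apply $\partial_t+1$ at $t=0$. The first two terms give $2F(x',0)$, the third gives $2e^{2L}F(x',-2L)-2F(x',0)$, and the last gives $-2e^{2L}F(x',-2L)$. So $\cR F$ satisfies \eqref{eq:robin}. We set
\[
H=H_0-\cR F.
\]
Property (i) follows from \eqref{eq:F}.

For $x\in Z$, the last three terms of $\cR F(x)$ only involve points of $B_{4L}\cap\{t\leq0\}$, and the last one only involves points with $t\leq-L$. Since $K\subset\{t>0\}$ and $U\geq0$, we conclude that
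\[
|\cR F-\cR U|\leq Ce^{-n}\quad\text{and}\quad\cR U\geq U-Cq\qquad\text{on }Z\setminus K^\circ.
\]
Every point of $\partial_+W$ lies in $Z\setminus K^\circ$. It also lies either in $K$ or on the side or top of $Z$, and in both cases $H_0-U\leq-4$ there. Hence $H\leq-4+Cq+Ce^{-n}$ on $\partial_+W$.

The mean of $U$ over $\beta$ is at most $Cq$, so there is $z\in\beta$ with $U(z)\leq Cq$. For small $q$ this point is not in $K$, so $z\in W$. Since $\beta$ is at a fixed positive distance from $\{t\leq0\}$, we also have $\cR U(z)\leq Cq$. Hence $H(z)\geq4-Cq-Ce^{-n}$. By \eqref{eq:charge}, property (ii) holds once $\eta$ is small and $n$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

Let $\T=\R/2\pi\Z$ and $M=\T^{d-1}\times[0,3]$, with coordinates $(x',t)$. Let $\cM_0$ be the set of smooth metrics on $M$ which equal $|dx'|^2+dt^2$ for $t\leq2$, and equal $4|dx'|^2+dt^2$ in some neighborhood of $\{t=3\}$. We will place a small multiple of $H(\sigma x)$ near the end $\{t=0\}$ and join it to a much larger wave at the other end.

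Fix $g\in\cM_0$ and put $s=3-t$. Choose $a\in(0,1)$ such that $g=4|dx'|^2+dt^2$ for $s\leq a$. Throughout, $\sigma$ is a large element of $\frac12+\Z$. Constants may depend on $g$ and $a$ unless we say otherwise. The Steklov condition at the first end is
\begin{equation}\label{eq:robins}
\partial_tw+\sigma w=0\quad\text{on }\{t=0\}.
\end{equation}

\subsection{Extending the polynomial across the manifold}

\begin{lemma}\label{lem:resolvent}
For $f\in L^2(M)$, the equation $-\Delta w=f$ has a unique solution $w=\cG f\in H^1(M)$ which satisfies \eqref{eq:robins} and vanishes on $\{t=3\}$. The operator $\cG$ is self-adjoint on $L^2(M)$ and $\|\cG\|\leq C\sigma$.
\end{lemma}

\begin{proof}
Let $P\varphi$ be the harmonic function equal to $\varphi$ on $\{t=0\}$ and to $0$ on $\{t=3\}$. Let $|D|$ be the Fourier multiplier $|\xi|$ on $\T^{d-1}$. Let $\chi(t)$ be a smooth cutoff equal to $1$ for $t\leq\frac32$ and to $0$ for $t\geq\frac74$. The function $P\varphi-\chi e^{-t|D|}\varphi$ vanishes on $\partial M$, and every Sobolev norm of its Laplacian is bounded by a multiple of $\|\varphi\|_{L^2}$. Therefore $P:L^2(\T^{d-1})\to L^2(M)$ is bounded, and
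\[
-\partial_tP\varphi|_{t=0}=|D|\varphi+S\varphi,
\]
where $S:L^2\to H^2$ is bounded and independent of $\sigma$.

Write $w=w_D+P\varphi$, where $-\Delta w_D=f$ and $w_D=0$ on $\partial M$. Then \eqref{eq:robins} becomes
\[
(|D|-\sigma+S)\varphi=\partial_tw_D|_{t=0},
\]
and the right-hand side has $L^2$ norm at most $C\|f\|_{L^2}$. Since $\sigma^2\in\frac14+\Z$, we have $\big||\xi|-\sigma\big|\geq1/(12\sigma)$ for all $\xi\in\Z^{d-1}$. Treating $|\xi|\leq\sigma/2$ and $|\xi|>\sigma/2$ separately, we see that $(|D|-\sigma)^{-1}S$ has norm at most $C/\sigma$ on $L^2$. So $|D|-\sigma+S$ is invertible, and its inverse has norm at most $24\sigma$. Self-adjointness follows from Green's formula.
\end{proof}

Let $n=\lfloor c\log\sigma\rfloor$, where $c=c(d)$ is so small that $e^{Cn}\leq\sigma^{1/4}$ in Lemma \ref{lem:model}(i). Take $H$, $W$ and $z$ from that lemma, and put
\[
H_\sigma(x)=H(\sigma x),\qquad W_\sigma=\sigma^{-1}W\subset M,\qquad k=\lfloor\sigma^{1/2}\rfloor .
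\]
With a constant that depends only on $d$, we have
\begin{equation}\label{eq:Wsigma}
\Inrad_\partial(W_\sigma)\leq C\sigma^{-1}\kappa(\log\sigma),\qquad\Inrad(W_\sigma)\leq C\sigma^{-1}\kappa(\log\sigma)^{1/2}.
\end{equation}

Let $X=\{t<1\}$ and $\Sigma_0=\{a/64<s<a/32\}$. If $v$ is harmonic in $X$ and satisfies \eqref{eq:robins}, then local elliptic estimates, applied after dilation by $\sigma$, give
\begin{equation}\label{eq:sup}
\sup_{W_\sigma}|v|\leq C\sigma^{d/2}\|v\|_{L^2(X)}.
\end{equation}

\begin{lemma}\label{lem:runge}
There is a function $w$ on $M$ which is harmonic outside $\overline{\Sigma_0}$ and satisfies \eqref{eq:robins}, such that $\|w\|_{L^2(M)}\leq e^{Ck}$ and $|w-H_\sigma|\leq\frac12$ on $W_\sigma$.
\end{lemma}

\begin{proof}
We first make $H_\sigma$ periodic. A polynomial of degree $m$ which is bounded by $1$ on $B_1$ is bounded by $(C+C|\zeta|)^m$ at $\zeta\in\mathbb C^d$. Hence $|H_\sigma|\leq\exp(\sigma^{1/3})$ on any fixed complex ball, once $\sigma$ is large.

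Let $Q$ be the Taylor polynomial of degree $k$ of $H_\sigma(\arcsin y_1,\dots,\arcsin y_{d-1},0)$ at $y=0$. By Cauchy's estimates in the unit polydisc, its coefficients are at most $\exp(\sigma^{1/3})$ in modulus. The trigonometric polynomial $\phi(x')=Q(\sin x_1,\dots,\sin x_{d-1})$ has frequencies $|\xi|\leq k$, and $\phi(x')-H_\sigma(x',0)=O(|x'|^{k+1})$ as $x'\to0$. Define
\[
w_0(x',t)=\sum_\xi\widehat\phi(\xi)e^{i\xi\cdot x'}\Big(\cosh(|\xi|t)-\sigma\frac{\sinh(|\xi|t)}{|\xi|}\Big),
\]
where the last factor means $1-\sigma t$ if $\xi=0$. This function is real, is harmonic for the flat metric, and satisfies \eqref{eq:robins}. It is bounded by $e^{Ck}$ for $|t|\leq3$.

Both Cauchy data of $w_0-H_\sigma$ on $\{t=0\}$ are $O(|x'|^{k+1})$. Since this difference is harmonic, all its derivatives of order at most $k$ vanish at the origin. By \eqref{eq:sph} on the unit sphere,
\begin{equation}\label{eq:periodic}
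\sup_{W_\sigma}|w_0-H_\sigma|\leq e^{Ck}\sum_{l>k}(C/\sigma)^l=o(1).
\end{equation}

Next we pass through the part of $M$ where $g$ is not flat. With $\chi$ as in the previous proof, $\chi w_0=\cG f$, where $f=-\Delta(\chi w_0)$ is supported in $\{\frac32\leq t\leq\frac74\}$ and $\|f\|_{L^2}\leq e^{Ck}$. If $\varphi\in L^2(X)$, then $\cG\varphi$ is harmonic in $\{1<t<3\}$. Chains of three-ball inequalities give
\[
\|\cG\varphi\|_{L^2(\{3/2\leq t\leq7/4\})}\leq C\|\cG\varphi\|_{L^2(\Sigma_0)}^{\alpha}\|\cG\varphi\|_{L^2(M)}^{1-\alpha},
\]
with $C$ and $\alpha\in(0,1)$ independent of $\sigma$. By Lemma \ref{lem:resolvent} and Young's inequality,
\[
|\langle w_0,\varphi\rangle|=|\langle f,\cG\varphi\rangle|\leq e^{Ck}\|\cG\varphi\|_{L^2(\Sigma_0)}+e^{-k}\|\varphi\|_{L^2(X)}.
\]
Apply the Hahn--Banach theorem to the subspace $\{(\cG\varphi|_{\Sigma_0},\varphi)\}$ of $L^2(\Sigma_0)\times L^2(X)$. It gives $f_1\in L^2(\Sigma_0)$ and $f_2\in L^2(X)$, of norms at most $e^{Ck}$ and $e^{-k}$, such that
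\[
\langle w_0,\varphi\rangle=\langle f_1,\cG\varphi\rangle+\langle f_2,\varphi\rangle\qquad\text{for all }\varphi\in L^2(X).
\]
Thus $w=\cG f_1$ satisfies $w_0-w=f_2$ on $X$. The lemma now follows from \eqref{eq:sup} and \eqref{eq:periodic}.
\end{proof}

\subsection{Correcting the metric}

\begin{lemma}\label{lem:metric}
Let $\mathcal U$ be a $C^\infty$ neighborhood of $g$. For every large $\sigma\in\frac12+\Z$ there is a metric in $\mathcal U\cap\cM_0$ for which $\sigma$ is a simple Steklov eigenvalue, with an eigenfunction that is positive at $z/\sigma$ and negative on $\partial_+W_\sigma$.
\end{lemma}

\begin{proof}
In the collar $\{s\leq a\}$ we use the Euclidean coordinates $(y,s)$, where $y=2x'$. The function $\Phi=e^{-\sigma s}\cos(\sigma y_1)$ is well defined there because $2\sigma\in\Z$. It is harmonic, it satisfies $\partial_\nu\Phi=\sigma\Phi$ on $\{s=0\}$, and $|\nabla\Phi|=\sigma e^{-\sigma s}$.

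Let $\chi_1(s)$ be a smooth cutoff equal to $1$ for $s\leq a/2$ and to $0$ for $s\geq3a/4$. With $w$ from Lemma \ref{lem:runge}, put
\[
v_1=\cG\big(\Delta(\chi_1\Phi)\big),\qquad\epsilon=e^{-a\sigma/4},\qquad u_1=\chi_1\Phi+v_1+\epsilon w .
\]
Then $u_1$ is harmonic for $s>a/32$ and satisfies \eqref{eq:robins}. We have $\|v_1\|_{L^2}\leq C\sigma^2e^{-a\sigma/2}$, so \eqref{eq:sup} gives $|u_1/\epsilon-H_\sigma|\leq1$ on $\overline{W_\sigma}$. By Lemma \ref{lem:model}(ii), $u_1$ has the required signs.

Let $\Sigma=\{a/16\leq s\leq a/8\}$. Near $\Sigma$ the function $u_1-\Phi=v_1+\epsilon w$ is harmonic. Since $k=o(\sigma)$, interior estimates give $\|u_1-\Phi\|_{C^l(\Sigma)}\leq C_le^{-a\sigma/5}$ for every $l$. Choose $\theta$ so that $-\sigma\theta$ is the mean of $\partial_su_1$ over $\{s=a/8\}$. Since $\partial_s\Phi$ has mean zero, $|\sigma\theta|\leq Ce^{-a\sigma/5}$.

Let $\chi_2(s)$ be a smooth cutoff equal to $0$ for $s\leq a/16$ and to $1$ for $s\geq a/8$, and set
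\[
u=\chi_2u_1+(1-\chi_2)\big(\Phi+\theta(1-\sigma s)\big).
\]
This function is smooth, and $\partial_\nu u=\sigma u$ at both ends. Moreover, $\Delta u$ is supported in $\Sigma$, and
\[
\|u-\Phi\|_{C^l(\Sigma)}\leq C_le^{-a\sigma/5},\qquad\int_\Sigma\Delta u=0,
\]
the last identity by the choice of $\theta$.

Let $m(s)$ be the mean of $\Delta u$ in the variable $y$. The vector field
\[
Y=-\Big(\nabla_y\Delta_y^{-1}(\Delta u-m),\ \int_0^sm\Big)
\]
is smooth and supported in $\Sigma$. It satisfies $\Div Y=-\Delta u$ and $\|Y\|_{C^l}\leq C_le^{-a\sigma/5}$. On $\Sigma$ we have $|\nabla u|\geq\frac12\sigma e^{-\sigma s}$, so we can define the symmetric matrix
\[
A=I+\frac{Y\otimes\nabla u+\nabla u\otimes Y}{|\nabla u|^2}-\frac{(Y\cdot\nabla u)\,\nabla u\otimes\nabla u}{|\nabla u|^4}.
\]
Then $A\nabla u=\nabla u+Y$, and hence $\Div(A\nabla u)=0$. The formula for $A$ is unchanged if both $Y$ and $\nabla u$ are multiplied by $e^{\sigma s}/\sigma$. Since $s\leq a/8$ on $\Sigma$, this shows that
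\[
\|A-I\|_{C^l}\leq C_l\,\sigma^le^{a\sigma/8-a\sigma/5}\longrightarrow0 .
\]
Replace $g$ on $\Sigma$ by $g'=(\det A)^{1/(d-2)}A^{-1}$, so that $\sqrt{\det g'}\,(g')^{-1}=A$. For large $\sigma$, the new metric belongs to $\cM_0$ and to the interior of $\mathcal U$. It has $u$ as a Steklov eigenfunction with eigenvalue $\sigma$.

It remains to make $\sigma$ simple. Let $\Pi$ be the Euclidean projection onto $(\nabla u)^\perp$, and let $\chi_3\geq0$ be a nonzero smooth function supported in $\Sigma$. Replacing $A$ by $A+\tau\chi_3\Pi$ keeps $u$ as an eigenfunction with eigenvalue $\sigma$. We claim that $\sigma$ is simple for all small $\tau>0$.

Suppose not. Then for some $\tau_j\downarrow0$ there are eigenfunctions $\varphi_j$ with eigenvalue $\sigma$, normalized and orthogonal to $u$ in $L^2(\partial M)$. A subsequence converges weakly in $H^1(M)$ and strongly in $L^2(\partial M)$. The limit $\varphi$ is a nonzero eigenfunction of $g'$ with eigenvalue $\sigma$, and it is orthogonal to $u$. Testing the equations for $\varphi_j$ and $\varphi$ against each other gives $\int\chi_3\,\Pi\nabla\varphi_j\cdot\nabla\varphi=0$. In the limit, $\int\chi_3|\Pi\nabla\varphi|^2=0$.

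So on a small ball $\varphi$ is a function of $u$. This function is affine, because $u$ and $\varphi$ are harmonic and $\nabla u\neq0$. By unique continuation, $\varphi$ is an affine function of $u$ on all of $M$. The boundary condition forces the constant term to vanish, and orthogonality then gives $\varphi=0$. This contradiction proves the claim.
\end{proof}

\subsection{Passing to a single metric}
Let $\cM$ be the closure of $\cM_0$ in the space of smooth metrics with the $C^\infty$ topology. It is a Baire space, and all its elements equal $|dx'|^2+dt^2$ for $t\leq2$. Let $\mathcal O_l$ be the interior in $\cM$ of the set of metrics which have an eigenfunction with eigenvalue greater than $l$ and a nodal domain satisfying the two inequalities of Theorem \ref{thm:sharp}. For the constant in these inequalities we take twice the constant in \eqref{eq:Wsigma}.

Consider a metric given by Lemma \ref{lem:metric} with $\sigma>l$. A simple eigenvalue depends continuously on the metric, and so does its normalized eigenfunction in the uniform norm. Hence every nearby metric in $\cM$ has an eigenvalue close to $\sigma$, with an eigenfunction which is positive at $z/\sigma$ and negative on the compact set $\partial_+W_\sigma$. The nodal domain containing $z/\sigma$ then lies in $W_\sigma$. By \eqref{eq:Wsigma}, the metric from Lemma \ref{lem:metric} belongs to $\mathcal O_l$.

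Since $g\in\cM_0$ and $\mathcal U$ were arbitrary, each $\mathcal O_l$ is open and dense in $\cM$. Their intersection is therefore non-empty, and any metric in it proves Theorem \ref{thm:sharp}. \qed

\end{document}
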